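\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\begin{center}
{\large \bf On complete integration of an $n$-wave type equation\\ with arbitrary characteristic directions}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We add quadratic terms to the linear matrix equation $\sum_{j=1}^d L^{(j)}U_{t_j}R^{(j)}=0$ with arbitrary real diagonal coefficients so that the resulting partial differential equation (PDE) is completely integrable. The dimensionality $d$ and the matrix size are arbitrary and unrelated. Every smooth solution is obtained from a solution of the linear equation through a linear Volterra equation, and the Cauchy problem is solved for unconstrained data. This answers a question of Zenchuk, who obtained arbitrary functions of $2(K-1)$ variables for a PDE in $4K^2$ variables. For the same linear part we reach the maximal value $4K^2-1$. Our PDE has the Painlev\'e property and, for pairwise non-parallel characteristics, no closed subsystems. It carries two scalar fields along each characteristic direction. One field is not enough in general: we prove that a quadratic system with linearly independent directions, one field per direction and the Painlev\'e property always contains a closed subsystem of at most three fields. Non-singularity conditions and multi-solitary wave solutions are given. The proofs are collected in the Appendices.
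\end{abstract}

\section{Introduction}

The inverse spectral transform and the dressing method \cite{ZSh,AC} solve many nonlinear PDEs in two and three independent variables. A basic example is the $n$-wave equation \cite{Kaup}
\begin{equation}\label{Nwave}
[C^{(3)},U_{t_2}]-[C^{(2)},U_{t_3}]+C^{(2)}U_{t_1}C^{(3)}-C^{(3)}U_{t_1}C^{(2)}+[[C^{(3)},U],[C^{(2)},U]]=0,
\end{equation}
where $C^{(j)}$ are constant diagonal matrices. In more variables one knows, among other models, linearizable ($C$-integrable) equations \cite{Calogero}, linearizable equations with constraints \cite{Santini}, matrix equations solvable by characteristics \cite{SZ}, and equations obtained by complexifying the independent variables \cite{Fokas}.

This paper concerns a problem raised by Zenchuk in \cite{Z14}. The $d$-dimensional analogue of the linear part of (\ref{Nwave}) is
\begin{equation}\label{lin}
\sum_{j=1}^{d}L^{(j)}U_{t_j}R^{(j)}=0,
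\end{equation}
with constant diagonal $N\times N$ matrices $L^{(j)}$, $R^{(j)}$. Following \cite{Z14}, we call $d$ the $t$-dimensionality and $N$ the $N$-dimensionality. The $s$-dimensionality is the number of arguments of the arbitrary functions in the available solutions. For eq.(\ref{lin}),
\begin{equation}\label{dims}
\mbox{$s$-dim.}=\mbox{$t$-dim.}-1,\qquad \mbox{$N$ is independent of both.}
\end{equation}
The problem is to introduce a nonlinearity into (\ref{lin}) that preserves (\ref{dims}) and complete integrability. As in \cite{Z14}, complete integrability means that a linear problem yields the full solution space. One should also avoid ``hidden linearity'', where some fields obey linear equations and serve as coefficients for the others.

The closest earlier results are the following. The systems of \cite{ZS} have $s$-dim.${}\le d-2$. In \cite{Z06} the value $d-1$ is reached, but the fields obey constraints and there are too few arbitrary functions. The PDE of \cite{Z14} has a linear part of the form (\ref{lin}), with
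\begin{equation}\label{Zdims}
\mbox{$t$-dim.}=4K^2,\qquad \mbox{$s$-dim.}=2(K-1),
\end{equation}
and all its components are nonlinear only for $N\ge 4K-1$. Later, a linearizable system for $(D+1)^2$ matrix fields in $2D+1$ variables, with special determinantal coefficients, was proposed in \cite{Z16}. Its complete integrability is inferred there by counting arbitrary functions. However, the linear waves $w^{(ij)}$ in its solution formula are tied to one another: eqs.(27) and (30) of \cite{Z16} give $w^{(00)}_{x_m}=w^{(m0)}-w^{(0m)}$. Accordingly, the solutions obey the additional relations (21)--(23) of that paper, and the Cauchy problem with arbitrary data is not solved there.

We obtain the following results.

1. For every eq.(\ref{lin}) with real coefficients we give a quadratic nonlinearity, with constant coefficients and without derivatives, for which the Cauchy problem with arbitrary smooth data reduces to a linear integral equation with an explicit kernel (Theorem 1). Thus (\ref{dims}) holds for all $d$ and $N$. The PDE has the Painlev\'e property, and for non-parallel characteristics it has no closed subsystem, linear or not (Theorem 2).

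2. In general our nonlinearity involves both $U$ and $\bar U$. This cannot be avoided: for generic coefficients with $d\ge N^2\ge4$, no nonlinearity quadratic in $U$ alone has both properties of Theorem 2 (Theorem 3).

3. The PDE of \cite{Z14} with $K\ge2$ and coefficients in general position lacks the Painlev\'e property in its whole completely nonlinear range. The classical type of nonlinearity allows this property in at most three essential variables (Theorem 4).

Several tools are borrowed. The logarithmic substitution goes back to Hopf and Cole \cite{HC}, and to Hasimoto \cite{Hasimoto} for two interacting waves. We use a separate potential for each pair of neighbouring characteristic directions, and this is why no constraints appear. The negative results rest on Painlev\'e analysis \cite{WTC,Ward}, in particular on Kovalevskaya exponents \cite{Yoshida} and on linearization about a singular solution \cite{CFP}.

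The PDE, its solution and the main theorems are stated in Sec.\ref{Sec:PDE}. Explicit solutions are constructed in Sec.\ref{Sec:sol}, and Sec.\ref{Sec:concl} contains the conclusions. Theorems 1 and 2 are proved in Appendices A and B, and the negative results in Appendices C, D and E.

\section{Completely integrable matrix first order PDE in arbitrary dimensions}\label{Sec:PDE}

Let $L^{(j)}$ and $R^{(j)}$ be real. Enumerate the entries $(\alpha,\beta)$ of $U$ in any order by an index $a$, taken modulo $n=N^2$. Then (\ref{lin}) reads $\partial_aU_a=0$, where
\begin{equation}
\partial_a=v_a\cdot\nabla_t,\qquad v_a=v_{\alpha\beta}=\big(L^{(1)}_\alpha R^{(1)}_\beta,\dots,L^{(d)}_\alpha R^{(d)}_\beta\big).
\end{equation}
We assume only that $v_a\neq0$, i.e., that (\ref{lin}) contains an equation for each entry. Let $\Pi$ be the cyclic shift of entries, $(\Pi U)_a=U_{a-1}$, and let $\circ$ be the entrywise product. Our PDE is
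\begin{equation}\label{matr}
\sum_{j=1}^{d}L^{(j)}U_{t_j}R^{(j)}=(1+i\Pi)\Big(\mathrm{Re}\,U\circ\big(\Pi\,\mathrm{Re}\,U-\Pi^{-1}\,\mathrm{Im}\,U\big)\Big).
\end{equation}
With $U_a=u_a+iw_a$ it takes the form
\begin{equation}\label{sys}
\partial_au_a=F_a,\qquad \partial_aw_a=F_{a-1},\qquad F_a=u_a(u_{a-1}-w_{a+1}).
\end{equation}
Below we study (\ref{sys}) for any $n$ and any nonzero vectors $v_a\in\mathbb R^d$. The fields $u_a$, $w_a$ may be real or complex.

\subsection{Integral representation of the general solution}

Choose a time variable $\tau=\sigma\cdot t$ such that $\sigma_a=\sigma\cdot v_a\neq0$ for all $a$, and let $H$ be the hyperplane $\tau=0$. The projection onto $H$ along $v_a$ and the integral along $v_a$ starting from $H$ are
\begin{equation}\label{int}
\pi_a(t)=t-\frac{\tau}{\sigma_a}v_a,\qquad
(\partial_a^{-1}g)(t)=\frac{\tau}{\sigma_a}\int_0^1g\Big(t-\frac{\theta\tau}{\sigma_a}v_a\Big)d\theta .
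\end{equation}
Thus $\partial_a\partial_a^{-1}g=g$, and $\partial_a^{-1}g=0$ on $H$.

Take any smooth solution $f_a+ih_a$ of the linear equation (\ref{lin}),
\begin{equation}\label{free}
\partial_af_a=\partial_ah_a=0,
\end{equation}
and consider the linear Volterra equation
\begin{equation}\label{Volt}
\phi_a=1+\partial_a^{-1}(m_{a-1}\phi_{a-1}),\qquad m_a=f_a\exp\big(-\partial_a^{-1}h_{a+1}\big).
\end{equation}
Define
\begin{equation}\label{sol}
u_a=\frac{m_a\phi_a}{\phi_{a+1}},\qquad w_a=h_a+\frac{\partial_{a-1}\phi_a}{\phi_a}.
\end{equation}

\medskip\noindent
{\bf Theorem 1.} (i) Eq.(\ref{Volt}) has a unique continuous solution. It is given by the series
\begin{equation}\label{series}
\phi_a=1+\sum_{j=1}^\infty\int_{\Sigma_j}\prod_{l=1}^j\frac{\tau\,m_{a-l}(t^{(l)})}{\sigma_{a-l+1}}\,d\theta,\qquad
t^{(l)}=t-\tau\sum_{b=1}^l\frac{\theta_b\,v_{a-b+1}}{\sigma_{a-b+1}},
\end{equation}
where $\Sigma_j=\{\theta_b\ge0,\ \theta_1+\dots+\theta_j\le1\}$. The series converges with all derivatives on every compact subset of $\mathbb R^d$.

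(ii) The functions (\ref{sol}) solve (\ref{sys}) wherever all $\phi_a\neq0$.

(iii) Let $u_a^0$, $w_a^0$ be arbitrary smooth functions on $H$, and put
\begin{equation}\label{data}
f_a(t)=u_a^0(\pi_a(t)),\qquad h_a(t)=\Big(w_a^0-\frac{\sigma_{a-1}}{\sigma_a}u_{a-1}^0\Big)(\pi_a(t)).
\end{equation}
Let $\Delta$ be an interval containing $0$. The Cauchy problem for (\ref{sys}) with the data $u_a^0$, $w_a^0$ has a smooth solution in the layer $\tau\in\Delta$ if and only if no $\phi_a$ vanishes there. This solution is unique and equals (\ref{sol}).

\medskip
Hence the solution space is full. It is parametrized by $2n$ arbitrary functions of $d-1$ variables, one for each scalar field. For the linear part used in \cite{Z14}, the $s$-dimensionality in (\ref{Zdims}) is replaced by $4K^2-1$.

\subsection{Irreducibility and Painlev\'e property}

Consider any system for $M$ scalar fields $y_a$ with quadratic forms $Q_a$,
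\begin{equation}\label{gen}
(v_a\cdot\nabla_t)\,y_a=Q_a(y_1,\dots,y_M),\qquad a=1,\dots,M,
\end{equation}
where the nonzero vectors $v_a$ may repeat. Let $(\tau,x)$ be linear coordinates with $\tau$ as above.

We call (\ref{gen}) {\it reducible} if, on some open set of field values, there are functions $g_1(y),\dots,g_q(y)$, $0<q<M$, with independent differentials, that obey a closed system $g_\tau=G(g,\nabla_xg)$ on all local solutions. Here $g$ is smooth for real fields and holomorphic for complex ones. Hidden linearity is a particular case of reducibility.

We say that (\ref{gen}) has the {\it Painlev\'e property} if, for all entire Cauchy data on any complex hyperplane transversal to all $v_a$, the local holomorphic solution extends to a meromorphic function on $\mathbb C^d$. For (\ref{sys}), $u_a$ and $w_a$ are then treated as independent complex fields.

\medskip\noindent
{\bf Theorem 2.} System (\ref{sys}) has the Painlev\'e property. If $n\ge4$ and the vectors $v_a$ are pairwise non-parallel, it is irreducible.

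\subsection{Hermitian reduction $U=U^+$}\label{Sec:Herm}

Suppose that $v_{\beta\alpha}=v_{\alpha\beta}$. This holds for the Hermitian equation of \cite{Z14}, and also for (\ref{Nwave}) after changing the sign of the equations with $\alpha>\beta$. In this case no complex conjugation is needed. Enumerate the pairs $\alpha<\beta$ by $a$ modulo $n=N(N-1)/2$, and define complex fields $u_a$, $w_a$ by $U_{\alpha\beta}=u_a+iw_a$, $U_{\beta\alpha}=u_a-iw_a$. Then (\ref{sys}) becomes
\begin{equation}\label{Herm}
\partial_aU_{\alpha\beta}=F_a+iF_{a-1},\qquad \partial_aU_{\beta\alpha}=F_a-iF_{a-1}.
\end{equation}
Like (\ref{Nwave}), this equation is quadratic in $U$ alone and has no diagonal part. It admits the reduction $U=U^+$, which corresponds to real $f_a$ and $h_a$. Theorems 1 and 2 apply with and without this reduction.

\subsection{Example with $N=2$, $d=4$}

Let $(L^{(j)},R^{(j)})$ run over the four pairs of diagonal matrix units, so that $\partial_a=\partial_{t_a}$. Eq.(\ref{matr}) is the irreducible system
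\begin{equation}
\begin{aligned}
(u_1)_{t_1}&=(w_2)_{t_2}=u_1(u_4-w_2), &\quad (u_2)_{t_2}&=(w_3)_{t_3}=u_2(u_1-w_3),\\
(u_3)_{t_3}&=(w_4)_{t_4}=u_3(u_2-w_4), &\quad (u_4)_{t_4}&=(w_1)_{t_1}=u_4(u_3-w_1).
\end{aligned}
\end{equation}
One may take $\tau=t_1+t_2+t_3+t_4$. The general solution contains eight arbitrary functions of three variables.

For comparison, the first nontrivial example of \cite{Z14} has $N=6$, $t$-dim.${}=10$ and $s$-dim.${}=2$. For the off-diagonal part of its linear operator, eq.(\ref{Herm}) has $s$-dim.${}=9$.

\subsection{Restrictions on other nonlinear terms}

System (\ref{sys}) has two scalar fields for each direction. The next theorem describes what happens with one.

\medskip\noindent
{\bf Theorem 3.} Let the vectors $v_1,\dots,v_M$ in (\ref{gen}) be linearly independent, and let $Q_a$ be arbitrary complex quadratic forms. If (\ref{gen}) has the Painlev\'e property, then there is a nonempty set of at most three fields whose equations contain no other fields. In particular, the system is reducible for $M\ge4$.

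\medskip
For $d\ge N^2$ the vectors $v_{\alpha\beta}$ are linearly independent when $(L^{(j)},R^{(j)})$ include all pairs of diagonal matrix units, and hence for generic coefficients. So a rule that turns every eq.(\ref{lin}) with non-parallel characteristics into an irreducible quadratic equation with the Painlev\'e property must use $\bar U$ or additional fields.

The PDE of \cite{Z14} reads, in components,
\begin{equation}\label{Zeq}
(v_{\alpha\beta}\cdot\nabla_t)U_{\alpha\beta}+\sum_{\gamma,\delta=1}^N\frac{(\ell_\alpha\cdot a_\delta)(b_\delta\cdot\rho_\beta)}{s_\delta}\big(U_{\alpha\gamma}U_{\delta\beta}-U_{\alpha\delta}U_{\gamma\beta}\big)=0 .
\end{equation}
Here $\ell_\alpha,\rho_\alpha,a_\alpha,b_\alpha$ are nonzero vectors with $2K$ components, $v_{\alpha\beta}=\ell_\alpha\otimes\rho_\beta$, and $s_\delta\ne0$. Moreover, $\ell_\alpha\cdot a_\delta=b_\delta\cdot\rho_\alpha=0$ whenever the distance between $\alpha$ and $\delta$ modulo $N$ is less than $K$.

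\medskip\noindent
{\bf Corollary.} Let $K\ge2$ and $N\ge3K+1$, which includes the range $N\ge4K-1$. If any $2K$ of the vectors $\ell_\alpha$, and any $2K$ of the vectors $\rho_\alpha$, are linearly independent, then (\ref{Zeq}) does not have the Painlev\'e property.

\medskip
For the classical type of nonlinearity, linear independence is not needed.

\medskip\noindent
{\bf Theorem 4.} Consider the system
\begin{equation}\label{class}
(v_{\alpha\beta}\cdot\nabla_t)U_{\alpha\beta}=\sum_{\gamma\ne\alpha,\beta}c_{\alpha\gamma\beta}U_{\alpha\gamma}U_{\gamma\beta},\qquad\alpha\ne\beta,
\end{equation}
where $c_{\alpha\gamma\beta}=c_{\beta\gamma\alpha}\ne0$, $v_{\alpha\beta}=v_{\beta\alpha}$, and the vectors $v_{\alpha\beta}$, $\alpha<\beta$, are pairwise non-parallel. If (\ref{class}) has the Painlev\'e property, then these vectors span a space of dimension at most three.

\section{Construction of explicit solutions to system (\ref{sys})}\label{Sec:sol}

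\subsection{Non-singularity conditions}

By Theorem 1, a solution breaks down exactly when some $\phi_a$ reaches zero. We give two conditions that exclude this.

\smallskip\noindent
1. Let the data be real and $\sigma_{a+1}u_a^0\ge0$ for all $a$. Then $m_a/\sigma_{a+1}\ge0$, so all terms of (\ref{series}) are nonnegative for $\tau\ge0$, and $\phi_a\ge1$. The solution exists for all $\tau\ge0$, whatever the size or growth of the data.

\smallskip\noindent
2. Let
\begin{equation}
A=\sup_{a,t}\int_{\mathbb R}|f_{a-1}(t+sv_a)|\,ds,\qquad B=\sup_{a,t}\int_{\mathbb R}|h_{a+1}(t+sv_a)|\,ds,
\end{equation}
and suppose that $Ae^B<1/2$. Then $|m_a|\le e^B|f_a|$, and the $j$th term of (\ref{series}) is at most $(Ae^B)^j$ in modulus. Hence $|\phi_a-1|<1$, and the solution exists in the whole of $\mathbb R^d$.

\subsection{Solutions in a finite number of quadratures}

If $u_n^0\equiv0$, then $m_n=0$ and the series terminates:
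\begin{equation}
\phi_1=1,\qquad \phi_{a+1}=1+\partial_{a+1}^{-1}(m_a\phi_a),\quad a=1,\dots,n-1 .
\end{equation}
This family still contains $2n-1$ arbitrary functions of $d-1$ variables.

\subsection{Multi-solitary wave solutions}

The proof of Theorem 1(ii) uses only the differential relations (\ref{diff}) below. They hold for $h_a=0$, $m_a=1$ and
\begin{equation}\label{Phi}
\phi_n=\Phi,\qquad \phi_a=\partial_{a+1}\cdots\partial_n\Phi\quad(1\le a<n),\qquad \partial_1\cdots\partial_n\Phi=\Phi .
\end{equation}
Suppose that the vectors $v_a$ lie in an open half-space. Choose $c_j>0$ and covectors $k^{(j)}$, $j=1,\dots,N_0$, such that $k_a^{(j)}=k^{(j)}\cdot v_a>0$ and $\prod_ak_a^{(j)}=1$. Then $\Phi=\sum_jc_je^{k^{(j)}\cdot t}$ satisfies (\ref{Phi}), and (\ref{sol}) gives, for $a=1,\dots,n$,
\begin{equation}\label{multi}
u_{a-1}=\frac{\sum_jk_a^{(j)}E_{aj}}{\sum_jE_{aj}},\quad
w_a=\frac{\sum_jk_{a-1}^{(j)}E_{aj}}{\sum_jE_{aj}},\quad
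E_{aj}=c_je^{k^{(j)}\cdot t}\prod_{b=a+1}^nk_b^{(j)} .
\end{equation}
These fields are weighted averages of constants, so they are smooth and bounded in $\mathbb R^d$. For $N_0=2$ we get the single kink
\begin{equation}
u_{a-1}=k_a^++k_a^-\tanh X_a,\qquad w_a=k_{a-1}^++k_{a-1}^-\tanh X_a,
\end{equation}
where $k_a^\pm=(k_a^{(1)}\pm k_a^{(2)})/2$ and $X_a=\frac12\ln(E_{a1}/E_{a2})$.

\section{Conclusions}\label{Sec:concl}

Every eq.(\ref{lin}) with real coefficients admits a quadratic non-linearization whose Cauchy problem is solved by linear operations for all smooth data. The relations among the three dimensionalities are the same as for the linear equation.

The scope of these results is as follows. Eq.(\ref{matr}) is integrable by linearization, and we do not claim an inverse spectral transform for it. The linear problem (\ref{Volt}) has variable coefficients, given explicitly by the data, so the general solution is an everywhere convergent series. Irreducibility refers to local changes of fields, while the nonlocal change (\ref{sol}) brings the system to the triangular form (\ref{diff}). The negative results exclude the Painlev\'e property and make no statement about other notions of integrability.

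It remains open whether the conclusion of Theorem 3 holds when only every four of the directions are linearly independent. We also do not know whether (\ref{sys}) arises in a multiple-scale expansion of a physical system.

\section{Appendix A. Derivation of the integral representation}

{\bf Proof of Theorem 1(i):} Iterating (\ref{Volt}) with the help of (\ref{int}) gives (\ref{series}). The linear maps $t\mapsto t^{(l)}$ have norm at most $1+|\sigma|\max_a|v_a|/|\sigma_a|$. Therefore, on a fixed ball, each factor of the product in (\ref{series}) and its derivatives up to order $q$ are bounded by a constant $C_q$ independent of $j$, $l$ and $\theta$. The volume of $\Sigma_j$ is $1/j!$. By the Leibniz rule, a derivative of order $q$ of the $j$th term is bounded by $j^qC_q^j/j!$. So the series converges with all derivatives and solves (\ref{Volt}).

The difference of two continuous solutions satisfies the homogeneous equation. After $j$ iterations it is bounded at a given point by $\mathrm{const}\cdot C_0^j/j!$, and so it vanishes. The time coordinate of $t^{(l)}$ lies between $0$ and $\tau$, so uniqueness also holds in each layer $\tau\in\Delta$. $\blacksquare$

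\medskip\noindent
{\bf Proof of Theorem 1(ii):} Eqs.(\ref{free}) and (\ref{Volt}) imply
\begin{equation}\label{diff}
\partial_ah_a=0,\qquad \partial_am_a=-h_{a+1}m_a,\qquad \partial_a\phi_a=m_{a-1}\phi_{a-1}.
\end{equation}
By (\ref{sol}), the last relation means $\partial_a\phi_a/\phi_a=u_{a-1}$. Hence
\begin{align*}
\partial_au_a&=u_a\Big(-h_{a+1}+u_{a-1}-\frac{\partial_a\phi_{a+1}}{\phi_{a+1}}\Big)=u_a(u_{a-1}-w_{a+1})=F_a,\\
\partial_aw_a&=\partial_a\frac{\partial_{a-1}\phi_a}{\phi_a}=\partial_{a-1}\frac{\partial_a\phi_a}{\phi_a}=\partial_{a-1}u_{a-1}=F_{a-1}.\qquad\blacksquare
\end{align*}

\section{Appendix B. Fullness of solution space and irreducibility}

\subsection{The Cauchy problem}

{\bf Proof of Theorem 1(iii):} On $H$ we have $\phi_a=1$ and $m_a=f_a$. The derivative $\partial_{a-1}-(\sigma_{a-1}/\sigma_a)\partial_a$ is tangent to $H$, so it annihilates $\phi_a$ there. Thus the fields (\ref{sol}) take on $H$ the values
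\begin{equation}\label{onH}
u_a=f_a,\qquad w_a=h_a+\frac{\sigma_{a-1}}{\sigma_a}f_{a-1}.
\end{equation}
For the choice (\ref{data}) these are the prescribed data. So (\ref{sol}) solves the Cauchy problem in any layer where no $\phi_a$ vanishes.

Conversely, let $u_a$, $w_a$ be any smooth solution in the layer. Define
\begin{equation}
\phi_a=\exp(\partial_a^{-1}u_{a-1}),\qquad h_a=w_a-\frac{\partial_{a-1}\phi_a}{\phi_a},\qquad m_a=\frac{u_a\phi_{a+1}}{\phi_a}.
\end{equation}
Then (\ref{sol}) holds, $\phi_a=1$ on $H$, and $\partial_a\phi_a=u_{a-1}\phi_a=m_{a-1}\phi_{a-1}$. System (\ref{sys}) gives
\begin{align*}
\partial_ah_a&=\partial_aw_a-\partial_{a-1}u_{a-1}=0,\\
\partial_am_a&=m_a\big((u_{a-1}-w_{a+1})+(w_{a+1}-h_{a+1})-u_{a-1}\big)=-h_{a+1}m_a .
\end{align*}
Hence $f_a=m_a\exp(\partial_a^{-1}h_{a+1})$ satisfies $\partial_af_a=0$, and $\phi_a$ solves (\ref{Volt}) in the layer. By (\ref{onH}), $f_a$ and $h_a$ are the functions (\ref{data}). By uniqueness, $\phi_a$ is the series (\ref{series}), which therefore has no zeros in the layer. $\blacksquare$

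\medskip
The system also has infinitely many local conservation laws. Where $u_a\ne0$, put
\begin{equation}
G_a=\partial_{a-1}\partial_{a+1}\ln u_a+\partial_{a-1}u_a-\partial_{a+1}w_a .
\end{equation}
Then $\partial_aG_a=(\partial_{a+1}F_{a-1}-\partial_{a-1}F_a)+\partial_{a-1}F_a-\partial_{a+1}F_{a-1}=0$. So every function of $G_a$ and its derivatives is constant along $v_a$.

\subsection{Painlev\'e property and absence of closed subsystems}

{\bf Proof of Theorem 2:} Shift the complex hyperplane to the origin. Formulas (\ref{int})--(\ref{data}) make sense for complex $t$ and $\sigma$. For entire data, $f_a$, $h_a$ and $m_a$ are entire. By the estimate of Appendix A, the functions $\phi_a$ are entire too, and they equal $1$ on $H$. Thus (\ref{sol}) is a meromorphic solution on $\mathbb C^d$ with the given data.

To prove irreducibility, write (\ref{sys}) as $y_\tau=\sum_jA_jy_{x_j}+Z(y)$. Let $E_a$ be the coordinate plane $(u_a,w_a)$. The matrices $A_j$ are scalar on each $E_a$, and the $E_a$-component of $Z$ is $(F_a,F_{a-1})/\sigma_a$. Suppose that $g$ defines a closed subsystem, and let ${\cal K}=\ker dg$. The values of $y$ and $y_{x_j}$ at a point can be prescribed freely, so
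\begin{equation}
dg\Big(\sum_jA_jy_{x_j}+Z\Big)=G\big(g,dg(\nabla_xy)\big)
\end{equation}
is an identity. Taking $\nabla_xy=0$ gives $Zg=G(g,0)$. Hence $[X,Z]\in{\cal K}$ for every vector field $X\in{\cal K}$. Taking $y_{x_j}\in{\cal K}$ gives $A_j{\cal K}\subset{\cal K}$. The vectors $v_a/\sigma_a$ are distinct, so the projections onto the planes $E_a$ are polynomials in the $A_j$ and preserve $\cal K$.

Work at a point where all $u_b\ne0$. Any vector of ${\cal K}\cap E_a$ extends to a local vector field $X=(X^u,X^w)$ in ${\cal K}\cap E_a$. Since $n\ge4$, the components of $[X,Z]$ in $E_{a-1}$, $E_{a+1}$ and $E_{a+2}$ are, up to nonzero constant factors,
\begin{equation}\label{three}
X^w(u_{a-1},0),\qquad X^u(u_{a+1},\,u_{a-1}-w_{a+1}),\qquad X^u(0,u_{a+1}).
\end{equation}
All three belong to $\cal K$. As ${\cal K}\ne0$, some ${\cal K}\cap E_a$ is nonzero. Using the first vector in (\ref{three}) if necessary, we find an index $a$ for which ${\cal K}\cap E_a$ contains a vector with $X^u\ne0$. By the second vector, the same is then true for all $a$. By the third, every ${\cal K}\cap E_a$ also contains $(0,1)$. So $\cal K$ is the whole space, contrary to $q>0$. $\blacksquare$

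\section{Appendix C. Systems with one field per direction}

Here we prove Theorem 3. Call a nonempty set of indices {\it closed} if the forms $Q_a$ with $a$ in this set depend only on the fields of this set. Let $\Gamma=\{1,\dots,\nu\}$ be a minimal closed set. We assume the Painlev\'e property and $\nu\ge4$, and derive a contradiction. Unless stated otherwise, indices run over $\Gamma$.

By minimality, no $Q_a$ vanishes identically. For $r\in\mathbb C^\nu$ with all $r_a\ne0$ and $Q_a(r)\ne0$, define the matrix
\begin{equation}
J_{ab}(r)=\frac{r_b}{Q_a(r)}\frac{\partial Q_a}{\partial r_b}(r).
\end{equation}
By Euler's identity its row sums equal $2$, so $2$ is an eigenvalue of $J$.

\subsection{Principal submatrices of $J$}

Put $r_b=R^{3^{\nu-b}}$ and let $R\to\infty$. In each $Q_a$ the lexicographically leading monomial $\prod_br_b^{e_{ab}}$ dominates. Therefore
\begin{equation}\label{limit}
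J\to e=(e_{ab}),\qquad e_{ab}\ge0,\qquad \sum_be_{ab}=2 .
\end{equation}

\medskip\noindent
{\bf Lemma 1.} For generic $r$, no principal submatrix $J_T$ with $\emptyset\ne T\subsetneq\Gamma$ has the eigenvalue $2$.

\medskip\noindent
{\bf Proof:} Fix $T$ and renumber the indices as follows. List first the indices outside $T$. Then repeatedly append an unlisted index $b$ such that $Q_b$ depends on a listed variable. Such $b$ exists because the set of unlisted indices is not closed. With this numbering, for each $b\in T$ the leading monomial of $Q_b$ contains a variable $r_c$ with $c<b$, i.e., $e_{bc}>0$.

Suppose that $e_Tx=2x$ with $x\ne0$. Let $b$ be the least index in $T$ for which $|x_b|$ is maximal. The above index $c$ either lies outside $T$ or has $|x_c|<|x_b|$. Hence
$2|x_b|\le\sum_{c'\in T}e_{bc'}|x_{c'}|<2|x_b|$, a contradiction. So the rational function $\det(2-J_T)$ has a nonzero limit and is not identically zero. $\blacksquare$

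\subsection{Linearization about a pole solution}

{\bf Lemma 2.} Let $P=\mathrm{diag}(p_1,\dots,p_\nu)$ with distinct $p_a$. Then all solutions of
\begin{equation}\label{ode}
\frac{d\eta}{d\xi}+\Big(P+\frac{J}{\xi}\Big)\eta=0
\end{equation}
are meromorphic on $\mathbb C$.

\medskip\noindent
{\bf Proof:} Since the vectors $v_1,\dots,v_M$ are independent, there are covectors $k$, $l$ with
\begin{equation}\label{k}
k\cdot v_a=k_a=-Q_a(r)/r_a,\qquad l\cdot v_a=k_ap_a\qquad(a\in\Gamma),
\end{equation}
and $k\cdot v_a\ne0$ for $a\notin\Gamma$. They are linearly independent because the $p_a$ are distinct. Put $\xi=k\cdot t$ and $\zeta=e^{l\cdot t}$. For $y_a=r_aY_a(\xi,\zeta)$, the equations with $a\in\Gamma$ become
\begin{equation}\label{red}
(\partial_\xi+p_a\zeta\partial_\zeta)Y_a=-Q_a(r_1Y_1,\dots,r_\nu Y_\nu)/Q_a(r).
\end{equation}
Take the data $Y_a(1,\zeta)=1+c_a\zeta$ with arbitrary constants $c_a$. By the Cauchy--Kovalevskaya theorem, $Y$ is holomorphic near $(\xi,\zeta)=(1,0)$. Expanding (\ref{red}) in $\zeta$, we get $Y_a=1/\xi+\zeta\eta_a(\xi)+O(\zeta^2)$, where $\eta$ solves (\ref{ode}) and $\eta_a(1)=c_a$.

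Now give the fields outside $\Gamma$ zero data on the hyperplane $\xi=1$. All data are then entire in $t$, so the solution of (\ref{gen}) is meromorphic on $\mathbb C^d$. By uniqueness, it is invariant under the translations of $t$ that preserve $\xi$ and $\zeta$. Thus $Y$ extends meromorphically to $\{\xi\in\mathbb C,\ \zeta\ne0\}$.

Levi's extension theorem \cite{Levi} states the following. If $D'\subset D$ are concentric discs, then a function meromorphic on
$$\big(D'\times\{|\zeta|<\varepsilon\}\big)\cup\big(D\times\{\varepsilon/2<|\zeta|<\varepsilon\}\big)$$
extends meromorphically to $D\times\{|\zeta|<\varepsilon\}$. We apply it with a small $D'$ and an arbitrarily large $D$, both centred at $1$, and conclude that $Y$ is meromorphic on $\mathbb C^2$. The line $\zeta=0$ is not contained in its polar set, so $\eta=\partial_\zeta Y|_{\zeta=0}$ is meromorphic on $\mathbb C$. $\blacksquare$

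\medskip\noindent
{\bf Lemma 3.} The eigenvalues of $J$ are integers not exceeding $2$, and the numbers $\delta_a=J_{aa}$ belong to $\{0,1,2\}$. Eq.(\ref{ode}) has a basis of solutions
\begin{equation}\label{basis}
\eta^{(a)}=e^{-p_a\xi}\sum_{j\ge0}\eta_j^{(a)}\xi^{-j-\delta_a},\qquad a\in\Gamma,
\end{equation}
where the sums are finite and $\eta^{(a)}_0$ is the $a$th coordinate vector.

\medskip\noindent
{\bf Proof:} We use the standard description of the irregular point $\xi=\infty$ for distinct $p_a$ \cite{BJL}. Let $\delta=\mathrm{diag}(\delta_a)$. There are three sectors of opening greater than $\pi$, each obtained from the previous one by rotation through $\pi$, and fundamental matrices $\Psi_1,\Psi_2,\Psi_3$ with $\Psi_je^{P\xi}\xi^{\delta}\to I$ as $\xi\to\infty$ in the $j$th sector. They satisfy
$$\Psi_2=\Psi_1S_+,\qquad \Psi_3=\Psi_2S_-,\qquad \Psi_3(\xi e^{2\pi i})=\Psi_1(\xi)e^{-2\pi i\delta}.$$
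For a suitable order of indices, the Stokes matrices $S_+$ and $S_-$ are upper and lower triangular, respectively, with unit diagonals.

By Lemma 2, $\Psi_1$ is single-valued, so $S_+S_-=e^{-2\pi i\delta}$. Triangularity forces $S_+=S_-=e^{-2\pi i\delta}=I$ (a known argument, cf.\ \cite[Proposition 4.6]{BG}). Hence the $\delta_a$ are integers. The matrix $\Psi_1e^{P\xi}\xi^\delta$ is meromorphic on $\mathbb C$, holomorphic for $\xi\ne0$, and tends to $I$ at infinity. So it is a polynomial in $1/\xi$, which gives (\ref{basis}).

The monodromy at the Fuchsian point $\xi=0$ has the eigenvalues $e^{-2\pi i\lambda}$, where $\lambda$ runs over the eigenvalues of $J$. So all $\lambda$ are integers. Thus the diagonal entries of $J$ and the coefficients of its characteristic polynomial are rational functions of $r$ with integer values. They are therefore constant and coincide with those of the matrix $e$ in (\ref{limit}). This matrix is nonnegative with row sums $2$, which gives the stated bounds. $\blacksquare$

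\subsection{The order of the pole}

{\bf Proof of Theorem 3:} Fix $r$ as in Lemma 1. Fix $a$, write $\eta_j=\eta_j^{(a)}$, and put $z_b=1/(p_b-p_a)$ for $b\neq a$. Substituting (\ref{basis}) into (\ref{ode}), we obtain
\begin{equation}\label{rec}
(P-p_a)\eta_{j+1}=(j+\delta_a-J)\eta_j .
\end{equation}
The components $b\ne a$ of this relation and the component $a$ of the next one read
\begin{equation}
(\eta_{j+1})_b=z_b\big((j+\delta_a-J)\eta_j\big)_b,\qquad
(\eta_{j+1})_a=\frac1{j+1}\sum_{b\ne a}J_{ab}(\eta_{j+1})_b .
\end{equation}
So $\eta_j$ is a homogeneous polynomial of degree $j$ in the variables $z_b$, and its component $b\ne a$ is divisible by $z_b$. Consequently, the vector coefficient of any monomial in $\eta_j$ has at most $j+1$ nonzero components.

By (\ref{rec}), the last nonzero $\eta_j$ is an eigenvector of $J$ with the eigenvalue $j+\delta_a$. By Lemma 3, $\eta_j=0$ for $j>2-\delta_a$. Hence
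\begin{equation}\label{top}
(J-2)\,\eta_{2-\delta_a}=0 .
\end{equation}
This holds for all $P$ with distinct entries, so it is an identity in the variables $z_b$. Each vector coefficient $x$ of $\eta_{2-\delta_a}$ therefore satisfies $Jx=2x$. Its support $T$ has at most three elements, so $T\ne\Gamma$. Lemma 1 gives $x=0$. Thus $\eta_{2-\delta_a}=0$ for every $a$, and all solutions of (\ref{ode}) have at most a simple pole at $\xi=0$.

Now consider the adjoint equation $d\psi/d\xi=\psi(P+J/\xi)$ for a row $\psi$. Since $2$ is the largest eigenvalue of $J$, it has a nonzero Frobenius solution $\psi=\xi^2\sum_{j\ge0}\psi_j\xi^j$, where $\psi_0J=2\psi_0$ and $\psi_j(2+j-J)=\psi_{j-1}P$. For every solution $\eta$ of (\ref{ode}), the product $\psi\eta$ is constant and tends to zero as $\xi\to0$. So $\psi\equiv0$, a contradiction. Hence $\nu\le3$. $\blacksquare$

\medskip
For the three-wave equation, $Q=(y_2y_3,\,y_1y_3,\,y_1y_2)$, the recursion gives $\eta_2^{(1)}=2z_2z_3(1,1,1)^T$, and (\ref{top}) holds. So this equation lies exactly at the limit of the argument.

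\section{Appendix D. A four-wave reduction of eq.(\ref{Zeq})}

{\bf Proof of the Corollary:} The vector $a_\delta$ is orthogonal to $2K-1$ of the vectors $\ell_\alpha$, and so to no other one. The same holds for $b_\delta$ and $\rho_\alpha$. Thus the products $\ell_\alpha\cdot a_\delta$ and $b_\delta\cdot\rho_\alpha$ are nonzero exactly when the distance between $\alpha$ and $\delta$ modulo $N$ is at least $K$.

Each quadratic term in the equation for $U_{\alpha\beta}$ contains a factor from row $\alpha$ and a factor from column $\beta$. So we may set to zero all entries except $y_\beta=U_{N\beta}$ with $\beta\in\Gamma=\{K,K+1,2K,2K+1\}$. Since $\ell_N\cdot a_N=0$, we obtain
\begin{equation}\label{LV}
(v_{N\beta}\cdot\nabla_t)\,y_\beta=y_\beta\sum_{\delta\in\Gamma}A_{\beta\delta}y_\delta,\qquad
A_{\beta\delta}=\frac{(\ell_N\cdot a_\delta)(b_\delta\cdot\rho_\beta)}{s_\delta}.
\end{equation}
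The four directions $\ell_N\otimes\rho_\beta$ are linearly independent because $2K\ge4$. As $N\ge3K+1$, we have $\ell_N\cdot a_\delta\ne0$ for all $\delta\in\Gamma$. So $A_{\beta\delta}\ne0$ exactly when $\beta$ and $\delta$ are neighbours in the sequence $2K,\ K,\ 2K+1,\ K+1$. It follows that (\ref{LV}) has no proper closed set and that $\det A\ne0$.

For (\ref{LV}), formula (\ref{k}) reads $k_\beta=-(Ar)_\beta$. Since $A$ is invertible, for all $r$ outside a proper algebraic subset the covector $k$ can be chosen nonzero on all $N^2$ directions of (\ref{Zeq}). For such $r$, the Painlev\'e property of (\ref{Zeq}) would imply Lemma 2, the remaining entries of $U$ being zero. The rest of Appendix C needs Lemma 2 only for generic $r$, and it yields a contradiction with $\nu=4$. $\blacksquare$

\section{Appendix E. The classical nonlinearity in higher dimensions}

{\bf Proof of Theorem 4:} We may assume $N\ge4$. Take a covector $k$ with all $k_{\alpha\beta}=k\cdot v_{\alpha\beta}\ne0$, and put $\xi=k\cdot t$. For $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, choose $\kappa_{\alpha\beta}=\kappa_{\beta\alpha}$ with $\kappa_{\alpha\beta}^2=-k_{\alpha\beta}/c_{\alpha\gamma\beta}$, and set $r_{\alpha\beta}=\kappa_{\alpha\gamma}\kappa_{\gamma\beta}$. Then $-k_{\alpha\beta}r_{\alpha\beta}=c_{\alpha\gamma\beta}r_{\alpha\gamma}r_{\gamma\beta}$.

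Let $B$ be the $3\times3$ matrix with zero diagonal and $B_{\alpha\gamma}=c_{\alpha\gamma4}r_{\alpha\gamma}/k_{\alpha4}$. If $Bx=\lambda x$, $x\neq0$, then
\begin{equation}
U_{\alpha\beta}=r_{\alpha\beta}/\xi,\qquad U_{\alpha4}=x_\alpha\xi^\lambda\qquad(\alpha,\beta\le3,\ \alpha\ne\beta),
\end{equation}
with all other entries zero, is an exact solution of (\ref{class}). Its data on $\xi=1$ are constant, so the Painlev\'e property forces $\lambda\in\mathbb Z$. Hence
\begin{equation}
\mathrm{tr}\,B^2=A_1\frac{k_{12}k_{13}}{k_{24}k_{34}}+A_2\frac{k_{12}k_{23}}{k_{14}k_{34}}+A_3\frac{k_{13}k_{23}}{k_{14}k_{24}},
\end{equation}
where $A_1,A_2,A_3$ are nonzero constants, is a rational function of $k$ with integer values. So it equals a constant $C$.

Restrict this identity to the hyperplane $k_{12}=0$. No other form $k_{\alpha\beta}$ vanishes identically there, and we get $A_3k_{13}k_{23}=Ck_{14}k_{24}$. By unique factorization, each of $k_{14}$, $k_{24}$ is proportional to $k_{13}$ or $k_{23}$ modulo $k_{12}$. Denoting by $E_{\alpha\beta\gamma}$ the span of $v_{\alpha\beta},v_{\alpha\gamma},v_{\beta\gamma}$, we conclude that $E_{124}\subset E_{123}$.

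The numbering of indices was arbitrary, so any two triples with two common indices have the same span. Therefore all spaces $E_{\alpha\beta\gamma}$ coincide, and every $v_{\alpha\beta}$ lies in $E_{123}$. $\blacksquare$

\end{document}
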